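\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\nm}[1]{\Vert #1\Vert}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}

\title{A short proof of global existence for the dissipative critical
SQG equation with small oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Lazar proved that the critical surface
quasi-geostrophic equation with data in
$\Lambda^s(H^s_{uloc}(\RR^2))\cap L^\infty(\RR^2)$ has a weak solution, which
is global if $1/4\le s\le 1/2$ and local if $0<s<1/4$. We give a short,
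self-contained proof of this theorem, and the solution we obtain is global for
every $0<s<1$. The proof rests on one linear energy inequality, which follows
from the maximum principle and an elementary commutator estimate.

\section{Introduction}

We are concerned with the Cauchy problem
\[
(SQG):\quad\left\{
\begin{aligned}
&\partial_t\theta+u\cdot\nabla\theta+\Lambda\theta=0,\\
&u=\mathcal R^\perp\theta=(-\mathcal R_2\theta,\mathcal R_1\theta),\\
&\theta(0)=\theta_0,
\end{aligned}\right.
\]
for a real function $\theta$ on $\RR_+\times\RR^2$, where
$\Lambda=(-\Delta)^{1/2}$ and $\mathcal R_j=\partial_j\Lambda^{-1}$. The
mathematical study of this model began with Constantin, Majda and Tabak
\cite{CMT}. For decaying or periodic data, weak solutions were constructed by
Resnick \cite{Res} and Marchand \cite{Mar}, and global regularity is due to
Kiselev, Nazarov and Volberg \cite{KNV} and to Caffarelli and Vasseur \cite{CV}.

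The Riesz transforms of a bounded function are defined only up to constants, so
data without decay call for some extra structure. Lazar \cite{Laz1} proposed to
write $\theta=\Lambda^sw$ with $w\in H^s_{uloc}$, which gives a meaning to
$u=\mathcal R^\perp\Lambda^sw$, and he obtained global weak solutions for
$1/2<s<1$. In \cite{Laz2} he reached $1/4\le s\le1/2$, and a second argument,
based on product laws in Besov spaces, gave him local solutions for $0<s<1/4$.
Albritton and Bradshaw \cite{AB} later fixed the velocity by a rotational
symmetry instead. The closest recent work is that of Ambrose, Aschoff, Cozzi and
Kelliher \cite{AACK2}, who construct global weak solutions of the inviscid
equation under the weaker assumption
$(\theta_0,u_0)\in L^\infty\times L^2_{uloc}$. They combine the maximum principle
with a Serfati identity in Littlewood--Paley form and with their theory of the
subcritical equation \cite{AACK1}. Their theorem involves neither the critical
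dissipation nor the potential $w$.

In this note we keep Lazar's unknown $w$ and his localized energy method,
including his use of the maximum principle to bound the flux $u\theta$ linearly
in terms of $w$. What changes is the quantity that is differentiated. In
\cite{Laz2} the local $L^2$ norms of $\theta$ and $w$ are estimated separately.
The second one produces the term $\int\Lambda^{-s}\nabla(\phi w)\cdot u\theta$,
where $\phi$ is a cutoff. This costs $1-s$ derivatives of $w$ while the
dissipation supplies $s+1/2$, whence the threshold $1/4$. We estimate instead the
single function
\[
(1-\Delta)^{s/2}(\phi w)=\phi\theta+Ew .
\]
The term $\phi\theta$ enjoys the usual cancellation of transport equations. The
operator $E$ has order $s-1$, so that $Ew$ is one full derivative smoother than
$\theta$ and can take the divergence in $\nabla\cdot(u\theta)$. Nothing has to be
absorbed by the dissipation, and there is no case distinction, Besov space or
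product law. We also do without the global regularity theorem of Abidi and Hmidi
\cite{AH}, which provides the approximate solutions in \cite{Laz1,Laz2}.

Sections \ref{s:spaces} and \ref{s:comm} contain the definitions and the
commutator estimate, and Section \ref{s:reg} the approximate solutions. The
theorem is proved in Section \ref{s:global}. Section \ref{s:A} is a complement
about the choice of the norm (see Remark \ref{r:norm}).

We write $A\lesssim B$ for $A\le CB$. Unless otherwise stated, constants depend
only on the exponents, operators and cutoff functions that have been fixed, and
not on the data or on the parameter $\ep$. We set
$\jb\xi=(1+|\xi|^2)^{1/2}$, $J^\sigma=(1-\Delta)^{\sigma/2}$,
$\nm f_{H^\sigma}=\nm{J^\sigma f}_{L^2}$ and $\mathcal D=C_c^\infty(\RR^2)$.
The uniformly local spaces, the family of cutoffs $B_{\phi_0}$ and weak solutions
are defined in the next two sections.

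We shall prove the following statement.

\begin{theo}\label{t:main}
Let $0<s<1$ and $w_0\in H^s_{uloc}$. Assume that
$\theta_0=\Lambda^sw_0\in L^\infty$, and set $M=1+\nm{\theta_0}_{L^\infty}$.
Then $(SQG)$ has a global weak solution $\theta=\Lambda^sw$ such that, for every
$T<\infty$:

\smallskip
$\bullet$ $\nm{\theta(T)}_{L^\infty}\le\nm{\theta_0}_{L^\infty}$, and
\[
\theta\in X_T\equiv L^\infty_TL^2_{uloc}\cap(L^2_T\dot H^{1/2})_{uloc},\qquad
w\in X^s_T\equiv L^\infty_T\dot H^s_{uloc}\cap(L^2_T\dot H^{s+1/2})_{uloc};
\]

$\bullet$ with a constant $C$ depending only on $s$ and $\phi_0$,
\begin{equation}\label{e:main}
\nm{w(T)}^2_{H^s_{uloc}}\le e^{CMT}\,\nm{w_0}^2_{H^s_{uloc}}.
\end{equation}
\end{theo}

\begin{remark}\label{r:implies}
This contains Theorem 1 of \cite{Laz2}. For $1/4\le s\le1/2$, that theorem
asserts existence in $X_T$ and $X_T^s$ for all $T$, with the bound
$\nm w^2_{\dot H^s_{uloc}}\le ce^{CT}$, which follows from \eqref{e:main}. For
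$0<s<1/4$, it asserts existence up to a time
$T^*=T_0/(1+\nm{w_0}^2_{\dot H^s_{uloc}})$, where $T_0$ depends on
$\nm{\theta_0}_{L^\infty}$, together with
\[
\nm{w(T)}^2_{H^s_{uloc}}\le\nm{w_0}^2_{H^s_{uloc}}
+C_*\int_0^T\Big(\nm w^2_{\dot H^s_{uloc}}+\nm w^4_{\dot H^s_{uloc}}+C_*\Big)dt
\qquad(T\le T^*),
\]
where $C_*$ depends on $\nm{\theta_0}_{L^\infty}$ and $\nm{w_0}_{H^s_{uloc}}$.
Whatever $T_0$ is, \eqref{e:main} gives the stronger inequality
\begin{equation}\label{e:short}
\nm{w(T)}^2_{H^s_{uloc}}\le\nm{w_0}^2_{H^s_{uloc}}+C_*^2\,T\qquad(T\le T_0),
\end{equation}
with $C_*^2=CMe^{CMT_0}\nm{w_0}^2_{H^s_{uloc}}$.
\end{remark}

\begin{remark}\label{r:norm}
We use the norm $\sup_\phi\nm{\phi f}_{H^s}$ by which $H^s_{uloc}$ is defined in
\cite{Laz2}. That paper also works with an equivalent norm, whose square is
$\sup_\phi A_\phi f$, where
\[
A_\phi f=\tfrac12\nm{\phi f}^2_{L^2}+\tfrac12\nm{\Lambda^s(\phi f)}^2_{L^2}.
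\]
In Remark \ref{r:implies}, only the coefficient $1$ in front of the initial
energy is sensitive to this choice. Section \ref{s:A} shows that
\eqref{e:short} holds for the second norm too.
\end{remark}

\section{Uniformly local Sobolev spaces}\label{s:spaces}

These spaces go back to Kato \cite{Kato}. Fix a nonnegative
$\phi_0\in\mathcal D$ which equals $1$ for $|x|\le2$ and $0$ for $|x|\ge3$, and
let $B_{\phi_0}=\{\phi_0(\cdot-k):k\in\ZZ^2\}$. The letter $\phi$ always denotes
a member of $B_{\phi_0}$.

\begin{defi}
For $\sigma\in\RR$, the space $H^\sigma_{uloc}$ consists of the distributions
such that
\[
\nm f_{H^\sigma_{uloc}}=\sup_\phi\nm{\phi f}_{H^\sigma}<\infty,
\]
and $L^2_{uloc}=H^0_{uloc}$. For $a>0$ we also put
\[
\nm f_{\dot H^a_{uloc}}=\sup_\phi\nm{\Lambda^a(\phi f)}_{L^2},\qquad
\nm f^2_{(L^2_T\dot H^a)_{uloc}}
=\sup_\phi\int_0^T\!\!\int\phi\,|\Lambda^af|^2\,dx\,dt .
\]
\end{defi}

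Let $\omega_k=\omega_0(\cdot-k)$, $k\in\ZZ^2$, be a smooth partition of unity
with $\omega_0$ supported in the unit disc, so that
$\omega_k=\omega_k\phi_0(\cdot-k)$. Writing $f=\sum_k\omega_kf$, we see that for
each fixed $\psi\in\mathcal D$,
\[
\sup_{y\in\RR^2}\nm{\psi(\cdot-y)f}_{H^\sigma}\lesssim\nm f_{H^\sigma_{uloc}}.
\]
By Minkowski's inequality, it follows that
$\nm{\rho*f}_{H^\sigma_{uloc}}\lesssim\nm\rho_{L^1}\nm f_{H^\sigma_{uloc}}$ for
$\rho\in\mathcal D$. Moreover, if a smooth function $\zeta$ and all its
derivatives are $O(\jb x^{-2-a})$ for some $a>0$, we may define
\begin{equation}\label{e:pair}
\jb{f,\zeta}=\sum_k\jb{f,\omega_k\zeta},\qquad\text{since}\qquad
|\jb{f,\omega_k\zeta}|\le\nm f_{H^\sigma_{uloc}}\nm{\omega_k\zeta}_{H^{-\sigma}}
\le C_\zeta\jb k^{-2-a}\nm f_{H^\sigma_{uloc}}.
\end{equation}

\section{Homogeneous multipliers and a commutator estimate}\label{s:comm}

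By a \emph{multiplier of order $a>0$} we mean a Fourier multiplier $P$ whose
symbol $m$ is smooth away from the origin and homogeneous of degree $a$. The
main examples are $\Lambda^a$, $\mathcal R^\perp\Lambda^s$ and
$\Lambda^{-s}\nabla$, of orders $a$, $s$ and $1-s$. Away from the origin, the
kernel of $P$ is a smooth function $K$, homogeneous of degree $-2-a$
\cite[Theorems 7.1.16 and 7.1.18]{Hor}. Hence, for $\zeta\in\mathcal D$, the
function $P^t\zeta$ and its derivatives are $O(\jb x^{-2-a})$, where $P^t$ is the
transpose. The formula $\jb{Pf,\zeta}=\jb{f,P^t\zeta}$ therefore extends $P$ to
$H^\sigma_{uloc}$. By dominated convergence in \eqref{e:pair},
\begin{equation}\label{e:cont}
\sup_n\nm{f_n}_{H^\sigma_{uloc}}<\infty\ \text{ and }\ f_n\to f\text{ in }\mathcal D'
\quad\Longrightarrow\quad Pf_n\to Pf\text{ in }\mathcal D'.
\end{equation}
Applying this to truncations of $f$, we see that the extension commutes with
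mollifiers, and that on smooth functions with bounded derivatives $\Lambda^s$ is
given by its usual integral formula.

\begin{defi}
Let $w\in L^\infty_TH^s_{uloc}$ for all $T$, and suppose that
$\theta=\Lambda^sw$ is bounded. We call $\theta$ a global weak solution of
$(SQG)$ if, with $u=\mathcal R^\perp\Lambda^sw$, we have for all
$\zeta\in\mathcal D$ and $T\ge0$
\begin{equation}\label{e:weak}
\int\theta(T)\zeta\,dx-\int\theta_0\zeta\,dx
=\int_0^T\!\!\int\big(u\theta\cdot\nabla\zeta-\theta\Lambda\zeta\big)\,dx\,dt .
\end{equation}
\end{defi}

Our main tool is a uniformly local version of the classical fact that the
commutator $[P,\phi]f=P(\phi f)-\phi Pf$ gains one derivative.

\begin{lemm}\label{l:comm}
Let $P$ be a multiplier of order $a>0$ and let $\sigma\in\RR$. Then, uniformly
in $\phi$,
\[
\nm{[P,\phi]f}_{H^{\sigma-a+1}}\lesssim\nm f_{H^\sigma_{uloc}},
\qquad\text{and therefore}\qquad
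\nm{Pf}_{H^{\sigma-a}_{uloc}}\lesssim\nm f_{H^\sigma_{uloc}}.
\]
\end{lemm}

\begin{proof}
By translation we may take $\phi=\phi_0$. Let $\psi\in\mathcal D$ equal $1$ for
$|x|\le4$, and put $f_1=\psi f$, $f_2=(1-\psi)f$. The far part is
\[
[P,\phi]f_2(x)=-\phi(x)\,\jb{f,(1-\psi)K(x-\cdot)} .
\]
It is supported in $|x|\le3$, and by \eqref{e:pair} each of its derivatives is
bounded by $C\nm f_{H^\sigma_{uloc}}$.

The Fourier transform of the near part $[P,\phi]f_1$ is a constant times
\[
\int\big(m(\xi)-m(\eta)\big)\,\widehat\phi(\xi-\eta)\,\widehat{f_1}(\eta)\,d\eta,
\qquad\text{and}\qquad
|m(\xi)-m(\eta)|\lesssim\jb{\xi-\eta}^{a+1}\jb\eta^{a-1}.
\]
Indeed, if $|\eta|\ge2\jb{\xi-\eta}$, the last bound follows from the mean value
theorem. Otherwise $\jb\xi+\jb\eta\lesssim\jb{\xi-\eta}$, so that
$|m(\xi)|+|m(\eta)|\lesssim\jb{\xi-\eta}^a\lesssim\jb{\xi-\eta}^{a+1}\jb\eta^{-1}$.
Set $r=\sigma-a+1$. Since $\jb\xi^r\lesssim\jb{\xi-\eta}^{|r|}\jb\eta^r$, Young's
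inequality yields
\[
\nm{[P,\phi]f_1}_{H^r}\lesssim
\nm{\jb\cdot^{|r|+a+1}\widehat\phi\,}_{L^1}\nm{f_1}_{H^\sigma}
\lesssim\nm f_{H^\sigma_{uloc}}.
\]
The second estimate follows from $\phi Pf=P(\phi f)-[P,\phi]f$.
\end{proof}

\section{The equation with regularized velocity and data}\label{s:reg}

Let $\rho\in\mathcal D$ be nonnegative, of integral one and supported in the unit
disc, and put $\rho_\ep=\ep^{-2}\rho(\cdot/\ep)$ for $0<\ep\le1$. Let
$\chi_R=\chi(\cdot/R)$, where $\chi\in\mathcal D$, $0\le\chi\le1$ and $\chi=1$
near the origin. As in \cite{Laz1}, we truncate $w_0$ rather than $\theta_0$. The
function $f=\rho_\ep*w_0$ is bounded with all its derivatives, and
\[
\Lambda^s(\chi_Rf)(x)=\chi_R(x)\,(\rho_\ep*\theta_0)(x)
+c_s\int\frac{\chi_R(x)-\chi_R(y)}{|x-y|^{2+s}}\,f(y)\,dy .
\]
Since $|\chi_R(x)-\chi_R(y)|\lesssim\min(1,|x-y|/R)$, the last term is
$O(R^{-s}\nm f_{L^\infty})$. We choose $R=R(\ep)\ge1/\ep$ so large that its
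modulus is at most $\ep$, and we set $w_{0,\ep}=\chi_Rf\in\mathcal D$. Then, for
some $C_1\ge1$ and each $\phi$,
\begin{equation}\label{e:data}
\nm{\Lambda^sw_{0,\ep}}_{L^\infty}\le\nm{\theta_0}_{L^\infty}+\ep,\qquad
\nm{w_{0,\ep}}^2_{H^s_{uloc}}\le C_1\nm{w_0}^2_{H^s_{uloc}},\qquad
\phi w_{0,\ep}\xrightarrow[\ep\to0]{}\phi w_0\ \text{ in }H^s .
\end{equation}
Following Leray \cite{Ler}, we also mollify the velocity:
\[
(SQG)_\ep:\quad
\partial_t\theta_\ep+u_\ep\cdot\nabla\theta_\ep+\Lambda\theta_\ep=0,\qquad
u_\ep=\rho_\ep*\mathcal R^\perp\theta_\ep,\qquad
\theta_\ep(0)=\Lambda^sw_{0,\ep}.
\]

\begin{lemm}\label{l:approx}
The problem $(SQG)_\ep$ has a solution which belongs to $C^1([0,\infty),H^k)$
for all $k$ and satisfies
$\nm{\theta_\ep(t)}_{L^\infty}\le\nm{\theta_0}_{L^\infty}+\ep\le M$.
\end{lemm}

\begin{proof}
We use the standard Friedrichs scheme. In this proof, constants may depend on
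$\ep$, $k$, $T$ and the data. Let $\Pi_n$ be the Fourier projection on
$|\xi|\le n$, and solve in $\Pi_nL^2$ the ordinary differential equation
\[
\partial_t\theta^n+\Pi_n(u^n\cdot\nabla\theta^n)+\Lambda\theta^n=0,\qquad
u^n=\rho_\ep*\mathcal R^\perp\theta^n,\qquad\theta^n(0)=\Pi_n\theta_\ep(0).
\]
As $\nabla\cdot u^n=0$, the norm $\nm{\theta^n}_{L^2}$ does not increase. Thus
$\theta^n$ is global and $\nm{u^n}_{W^{k,\infty}}\le C\nm{\theta^n}_{L^2}\le C$.
Leibniz's rule then gives
$\frac d{dt}\nm{\theta^n}^2_{H^k}\le C\nm{\theta^n}^2_{H^k}$, so $\theta^n$ is
bounded in every $C([0,T],H^k)$. In particular
$\nm{(1-\Pi_n)(u^n\cdot\nabla\theta^n)}_{L^2}\le C/n$. Since
$\nm{u^n-u^l}_{L^\infty}\le C\nm{\theta^n-\theta^l}_{L^2}$, we get for $l\ge n$
\[
\frac d{dt}\nm{\theta^n-\theta^l}^2_{L^2}\le C\nm{\theta^n-\theta^l}^2_{L^2}+Cn^{-2}.
\]
Hence $\theta^n$ converges in $C([0,T],L^2)$, and by interpolation in every
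$C([0,T],H^k)$. Its limit $\theta=\theta_\ep$ solves $(SQG)_\ep$.

The maximum principle is that of \cite{Res,CC}. For even $p\ge2$,
\[
\frac1p\frac d{dt}\int\theta^p\,dx
=-c\iint\frac{(\theta(x)^{p-1}-\theta(y)^{p-1})(\theta(x)-\theta(y))}{|x-y|^3}
\,dx\,dy\le0,
\]
and we let $p\to\infty$ in $\nm{\theta(t)}_{L^p}\le\nm{\theta(0)}_{L^p}$.
\end{proof}

Finally, we define
\[
g_\ep=\Lambda^{-s}\nabla\cdot(u_\ep\theta_\ep),\qquad
w_\ep(t)=w_{0,\ep}-\int_0^t\big(g_\ep+\Lambda^{1-s}\theta_\ep\big)\,d\tau,\qquad
N_\ep(t)=\nm{w_\ep(t)}_{H^s_{uloc}}.
\]
Then $w_\ep\in C^1([0,\infty),H^k)$ for all $k$, so $N_\ep$ is finite and
continuous. Applying $\Lambda^s$ to the definition of $w_\ep$ gives
$\Lambda^sw_\ep=\theta_\ep$, and therefore
\begin{equation}\label{e:w}
\partial_tw_\ep+\Lambda w_\ep=-g_\ep .
\end{equation}
Lemma \ref{l:comm} and the bound $|\theta_\ep|\le M$ give
\begin{equation}\label{e:flux}
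\nm{\theta_\ep}_{L^2_{uloc}}+\nm{u_\ep}_{L^2_{uloc}}\lesssim N_\ep,\qquad
\nm{g_\ep}_{H^{s-1}_{uloc}}\lesssim\nm{u_\ep\theta_\ep}_{L^2_{uloc}}\lesssim MN_\ep .
\end{equation}

\section{Global existence for all $0<s<1$}\label{s:global}

\subsection{A linear energy inequality}

Theorem \ref{t:main} needs only the case $L=J^s$ of the next proposition. The
other case has the same proof and is used in Section \ref{s:A}.

\begin{prop}\label{p:energy}
Let $L=J^s$ or $L=\Lambda^s$. There is a constant $C_0$ such that, for all $\phi$
and $\ep$,
\[
\frac d{dt}\nm{L(\phi w_\ep)}^2_{L^2}+2\nm{\Lambda^{1/2}L(\phi w_\ep)}^2_{L^2}
\le C_0MN_\ep^2 .
\]
\end{prop}

\begin{proof}
We drop the index $\ep$ and put $v=L(\phi w)$, so that $\nm v_{L^2}\le N$. By
\eqref{e:w},
\[
\frac12\frac d{dt}\nm v^2_{L^2}+\nm{\Lambda^{1/2}v}^2_{L^2}
=\int v\,L[\Lambda,\phi]w\,dx-\int v\,L(\phi g)\,dx .
\]
The first integral is $O(N^2)$ by Lemma \ref{l:comm}. For the second, let
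\[
Ef=L(\phi f)-\phi\Lambda^sf=(L-\Lambda^s)(\phi f)+[\Lambda^s,\phi]f .
\]
Since $0\le\jb\xi^s-|\xi|^s\lesssim\jb\xi^{s-2}$, Lemma \ref{l:comm} shows that
$E$ maps $H^\sigma_{uloc}$ into $H^{\sigma-s+1}$, uniformly in $\phi$. Taking
$\sigma=s$, then $\sigma=s-1$, and using \eqref{e:flux}, we get
\begin{equation}\label{e:E}
\nm{Ew}_{H^1}\lesssim N,\qquad\nm{Eg}_{L^2}\lesssim MN .
\end{equation}
Now $v=\phi\theta+Ew$ and $L(\phi g)=\phi\,\nabla\cdot(u\theta)+Eg$. Because $u$
is divergence free, we have
$-\int\phi^2\theta\,\nabla\cdot(u\theta)=\int\phi\theta^2u\cdot\nabla\phi$.
Integrating by parts in the term containing $Ew$ as well, we obtain
\[
-\int v\,L(\phi g)\,dx
=\int u\theta\cdot\big(v\,\nabla\phi+\phi\,\nabla Ew\big)\,dx-\int v\,Eg\,dx .
\]
By the Cauchy--Schwarz inequality, \eqref{e:flux} and \eqref{e:E}, the right-hand
side is $O(MN^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

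\noindent\emph{Uniform bounds.} Let $N_0=\nm{w_0}_{H^s_{uloc}}$. We integrate
Proposition \ref{p:energy} with $L=J^s$ and take the supremum over $\phi$.
Gronwall's lemma and \eqref{e:data} give
\begin{equation}\label{e:N}
N_\ep(t)^2\le C_1N_0^2\,e^{C_0Mt}.
\end{equation}
Inserting this bound in Proposition \ref{p:energy}, we find for each $\phi$
\begin{equation}\label{e:unif}
\nm{\phi w_\ep(T)}^2_{H^s}+2\int_0^T\nm{\Lambda^{1/2}(\phi w_\ep)}^2_{H^s}\,dt
\le\nm{\phi w_{0,\ep}}^2_{H^s}+C_1N_0^2\big(e^{C_0MT}-1\big).
\end{equation}

\medskip
\noindent\emph{The limit and its bounds.} By \eqref{e:w}, \eqref{e:flux},
\eqref{e:N} and Lemma \ref{l:comm}, the family $\phi w_\ep$ is bounded in
$L^\infty_TH^s$ and $\partial_t(\phi w_\ep)$ is bounded in $L^\infty_TH^{s-1}$.
The theorems of Rellich and Ascoli and a diagonal extraction provide a sequence
$\ep\to0$ and a function $w$ such that
\[
\phi w_\ep\to\phi w\quad\text{in }C([0,T],H^{s-1})\quad\text{for all $\phi$ and $T$.}
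\]
By \eqref{e:data}, $w(0)=w_0$. We let $\ep\to0$ in \eqref{e:unif} with $\phi$
fixed. Lower semicontinuity, \eqref{e:data} and Bernoulli's inequality yield
\begin{equation}\label{e:lim}
\nm{\phi w(T)}^2_{H^s}+2\int_0^T\nm{\Lambda^{1/2}(\phi w)}^2_{H^s}\,dt
\le N_0^2\big(1+C_1(e^{C_0MT}-1)\big)\le N_0^2\,e^{C_0C_1MT}.
\end{equation}
This proves \eqref{e:main}. Set $\theta=\Lambda^sw$ and
$u=\mathcal R^\perp\Lambda^sw$. Applying \eqref{e:cont} to $w_\ep(t)$ and to
$\rho_\ep*w_\ep(t)$, we get $\theta_\ep(t)\to\theta(t)$ and $u_\ep(t)\to u(t)$ in
$\mathcal D'$ for every $t$. In particular
$\nm{\theta(t)}_{L^\infty}\le\nm{\theta_0}_{L^\infty}$ and $\nabla\cdot u=0$.

We now use \eqref{e:lim}, Lemma \ref{l:comm} and the identity
$\phi\Lambda^af=\Lambda^a(\phi f)-[\Lambda^a,\phi]f$. They show first that
$\phi\theta\in L^2_TH^{1/2}$, and then that $\phi\Lambda^{1/2}\theta$ and
$\phi\Lambda^{s+1/2}w$ belong to $L^2_TL^2$, with bounds independent of $\phi$.
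The support of each cutoff is covered by a fixed number of the sets
$\{\phi=1\}$, so $\theta\in X_T$ and $w\in X^s_T$.

\medskip
\noindent\emph{The equation.} In the same way, \eqref{e:unif} shows that
$\phi\theta_\ep$ is bounded in $L^2_TH^{1/2}$. For each $t$, the functions
$\phi(\theta_\ep-\theta)(t)$ have a fixed compact support and tend to $0$ weakly
in $L^2$, hence strongly in $H^{-1/2}$. By dominated convergence,
\[
\nm{\phi(\theta_\ep-\theta)}^2_{L^2_TL^2}\le
\nm{\phi(\theta_\ep-\theta)}_{L^2_TH^{-1/2}}\,
\nm{\phi(\theta_\ep-\theta)}_{L^2_TH^{1/2}}\longrightarrow0 .
\]
Thus $\theta_\ep\to\theta$ strongly in $L^2_{loc}([0,\infty)\times\RR^2)$, while
$u_\ep\to u$ weakly in that space by \eqref{e:flux} and \eqref{e:N}. We can
therefore pass to the limit in $\int_0^T\!\int u_\ep\theta_\ep\cdot\nabla\zeta$.
The linear terms of the weak form of $(SQG)_\ep$ converge because
$|\theta_\ep|\le M$ and $\zeta,\Lambda\zeta\in L^1$. This gives \eqref{e:weak}
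and ends the proof. \qed

\begin{remark}
Integrating \eqref{e:w} in time and using \eqref{e:cont}, we see that $w$ itself
satisfies $\partial_tw+\Lambda^{-s}\nabla\cdot(u\theta)+\Lambda w=0$ in the sense
of distributions. This is the form of the equation studied in \cite{Laz1,Laz2}.
\end{remark}

\section{Complement: the energy $A_\phi$ in the case $0<s<1/4$}\label{s:A}

This section serves only to justify the last sentence of Remark \ref{r:norm}. We
write the nonlinear term as a cubic expression in increments, a device familiar
from the work of Duchon and Robert on the Euler equations \cite{DR}.

\begin{prop}
Let $0<s<1/4$. With a constant $C_M$ which also depends on $M$, the solution
constructed above satisfies, for all $\phi$ and $T$,
\[
A_\phi w(T)\le A_\phi w_0+C_M\,N_0^2\,T\,e^{C_0MT}.
\]
\end{prop}

\begin{proof}
We work with $(SQG)_\ep$, drop the index $\ep$, and put
$D=N+\nm{\Lambda^{s+1/2}(\phi w)}_{L^2}$. It suffices to prove that
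\begin{equation}\label{e:L2}
\frac d{dt}\nm{\phi w}^2_{L^2}\le D^2+C_MN^2 .
\end{equation}
Indeed, adding Proposition \ref{p:energy} with $L=\Lambda^s$ then gives
$\frac d{dt}A_\phi w\le C_MN^2$. We integrate, use \eqref{e:N}, and let $\ep\to0$
as in \eqref{e:lim}.

Let $h=\phi\theta$ and $Q=\Lambda^{-2s}\nabla$, which maps $H^1$ into $L^2$. We
have
\[
\phi g=\Lambda^{-s}\nabla\cdot(uh)-[\Lambda^{-s}\nabla\cdot\,,\phi](u\theta),\qquad
\Lambda^{-s}\nabla(\phi w)=Qh+Q[\Lambda^s,\phi]w .
\]
So \eqref{e:w}, \eqref{e:flux} and Lemma \ref{l:comm} give
\[
\frac12\frac d{dt}\nm{\phi w}^2_{L^2}
\le\int\phi w\,\big([\Lambda,\phi]w-\phi g\big)\,dx\le I+CMN^2,
\qquad I=\int uh\cdot Qh\,dx .
\]
Write $\delta_zf(x)=f(x-z)-f(x)$. For $f\in\mathcal D$ we have
$Qf=\int K(z)\,\delta_zf\,dz$, with the odd kernel $K(z)=c\,z|z|^{2s-4}$, and the
integral converges absolutely. Now
$2h\,\delta_zh=\delta_z(h^2)-(\delta_zh)^2$, and $\int u\cdot Q(h^2)\,dx=0$
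because $\nabla\cdot u=0$. Hence
\[
I=-\frac12\iint K(z)\cdot u\,(\delta_zh)^2\,dx\,dz
=\frac14\iint K(z)\cdot\delta_zu\,(\delta_zh)^2\,dx\,dz,
\]
where the second equality comes from the substitution $(x,z)\mapsto(x-z,-z)$. We
bound one factor $|\delta_zh|$ by $M(\phi(x)+\phi(x-z))$. By the same
substitution the two resulting terms are equal, so that
\begin{equation}\label{e:I}
|I|\lesssim M\int|z|^{2s-3}\,\nm{\phi\,\delta_zu}_{L^2}\nm{\delta_zh}_{L^2}\,dz .
\end{equation}

Let $U=\mathcal R^\perp\Lambda^sw$. By Lemma \ref{l:comm},
$\nm h_{H^{1/2}}+\nm{\phi U}_{H^{1/2}}\lesssim D$. The difference
\[
\phi u-\rho_\ep*(\phi U)=\int\rho_\ep(x-y)\big(\phi(x)-\phi(y)\big)U(y)\,dy
\]
is $O(N)$ in $H^1$, because $\rho_\ep$ and $|x||\nabla\rho_\ep|$ are supported in
the unit disc and bounded in $L^1$. Thus $\nm{\phi u}_{H^{1/2}}\lesssim D$ as
well. We have $\phi\,\delta_zu=\delta_z(\phi u)-u(\cdot-z)\,\delta_z\phi$, where
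the last term is $O(\min(1,|z|)N)$ in $L^2$. Together with
$\nm{\delta_zf}_{L^2}\lesssim\min(\nm f_{L^2},|z|^{1/2}\nm f_{H^{1/2}})$ and
\eqref{e:flux}, this gives
\[
\nm{\phi\,\delta_zu}_{L^2}+\nm{\delta_zh}_{L^2}\lesssim\min\big(N,|z|^{1/2}D\big).
\]
Splitting \eqref{e:I} at $|z|=r$, we get
$|I|\lesssim M(r^{2s}D^2+r^{2s-1}N^2)$. Choosing $r$ small in terms of $M$ proves
\eqref{e:L2}.
\end{proof}

\end{document}
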